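# Quantum Two-Mode Squeezing Radar and Noise Radar: ROC Curves with Guaranteed Relative Accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum two-mode squeezing (QTMS) radars and noise radars can detect a target by thresholding a correlation coefficient estimated from $N$ samples. The receiver operating characteristic (ROC) curve of this detector is usually computed from an empirical Rice approximation with no error bound. We derive an expression that also needs only one Marcum $Q$-function, and prove that the exact result lies within a factor $1\pm1/N$ of it. The bound applies to the detection probability when the correlation is below the threshold, and to the miss probability when it is above. It holds for every $N\ge4$, every correlation coefficient and every false alarm probability. The expression is the first term of a convergent series for the exact ROC curve. Two terms reduce the bound to $3/(N-1)^2$, and $k$ terms reduce it to $O(N^{-k})$ with an explicit constant. By contrast, we show that no Rice distribution has a worst-case absolute error of smaller order than $N^{-1/2}$.

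## I. Introduction

Entangled microwave signals have been used for radar-like measurements in the laboratory [1], [2]. The resulting design, *quantum two-mode squeezing* (QTMS) radar, shares its signal processing with noise radar. Each keeps a record of a noise signal and looks for correlation between that record and what arrives at the receiver.

Luong, Rajan, and Balaji [3] proposed an estimate $\hat\rho$ of the correlation coefficient $\rho$ as a detector function. They observed in simulations that $\hat\rho$ is nearly Rice distributed when $N$ exceeds about 100, which gave them the receiver operating characteristic (ROC) curve

$$
p_\text{D}\approx Q_1\!\left(\frac{\rho\sqrt{2N}}{1-\rho^2},\frac{\sqrt{-2\ln p_\text{FA}}}{1-\rho^2}\right),\tag{1}
$$

where $Q_1$ is the Marcum $Q$-function. They later identified $\hat\rho$ with the sample coherence and inserted the exact threshold, but kept the Rice approximation for $p_\text{D}$ [4]. Such formulas have been used to predict detection range and integration time [5], [6].

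The sample coherence has a long history of its own. Its exact density is classical [7], and its distribution function is a sum of $N-1$ hypergeometric polynomials [8], which is awkward at radar sample sizes. Gaussian approximations after a nonlinear transformation were studied in [9]. For the closely related multiple correlation coefficient, the noncentral chi-square limit with $N\rho^2$ fixed is due to Fisher [10], and asymptotic expansions appear in [11]. We know of no earlier expression of fixed length with a proved relative error bound that vanishes uniformly in the correlation and the threshold. Relative error matters in radar because the probabilities of interest are often very small.

In this paper, we obtain such expressions to every order in $1/N$, with explicit constants. We first write the exact ROC curve and a suitably chosen Marcum $Q$-function as integrals against the same weight. We then compare the two integrals. Finally, we prove that the Rice approximation cannot reach the same accuracy, however its parameters are chosen.

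## II. Signal Model and Estimation of the Correlation Coefficient

Let $z_1$ and $z_2$ be the complex voltages of the received and recorded signals, with the record conjugated in the case of QTMS radar. In the model of [3], the pair $(z_1,z_2)$ is then a zero-mean circular Gaussian vector. Up to the sign convention for the phase $\phi$, its covariance matrix is

$$
2\begin{bmatrix}\sigma_1^2&\rho\sigma_1\sigma_2e^{j\phi}\\ \rho\sigma_1\sigma_2e^{-j\phi}&\sigma_2^2\end{bmatrix}.
$$

The target is absent if $\rho=0$ and present if $\rho>0$. Given $N$ independent samples, the minimum Frobenius norm estimate of [3] equals [4, Prop. 1]

$$
\hat\rho=\frac{\left|\sum z_1z_2^*\right|}{\sqrt{\sum|z_1|^2\sum|z_2|^2}}.
$$

Its density on $[0,1]$ is [7], [4, Prop. 3]

$$
f(x)=2(N-1)(1-\rho^2)^N x(1-x^2)^{N-2}\,{}_2F_1(N,N;1;\rho^2x^2).\tag{2}
$$

Throughout, we assume $N\ge4$, $0\le\rho<1$ and $0<p_\text{FA}<1$, and we write $n=N-1$. A detection is declared when $\hat\rho>T$. Integrating (2) at $\rho=0$ gives $p_\text{FA}=(1-T^2)^n$, so

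$$
T=\sqrt{1-p_\text{FA}^{1/n}}.\tag{3}
$$

In this notation, the refined ROC curve of [4] is

$$
p_\text{D}\approx Q_1\!\left(\frac{\rho\sqrt{2N}}{1-\rho^2},\frac{T\sqrt{2N}}{1-\rho^2}\right).\tag{4}
$$

## III. Geometric Structure of the Detection Problem

Let $W$ have density $(n/\pi)(1-|w|^2)^{n-1}$ on the complex unit disk, so that $\Pr(|W|>t)=(1-t^2)^n$. The variable $Z=(W+\rho)/(1+\rho W)$ follows the Möbius distribution of Jones [12]. The inverse map $w=(z-\rho)/(1-\rho z)$ satisfies

$$
1-|w|^2=\frac{(1-\rho^2)(1-|z|^2)}{|1-\rho z|^2},\qquad \left|\frac{dw}{dz}\right|^2=\frac{(1-\rho^2)^2}{|1-\rho z|^4}.
$$

Hence $Z$ has density $(n/\pi)(1-\rho^2)^N(1-|z|^2)^{N-2}|1-\rho z|^{-2N}$. By Parseval's theorem, the last factor averages to ${}_2F_1(N,N;1;\rho^2x^2)$ over the circle $|z|=x$. Comparison with (2) shows that $|Z|$ has the same distribution as $\hat\rho$.

The event $|Z|\le T$ corresponds to a disk in the $w$-plane. One diameter of this disk runs from $-(T+\rho)/(1+\rho T)$ to $\delta=(T-\rho)/(1-\rho T)$. Therefore

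$$
p_\text{D}=\Pr(|W+\alpha|>\beta),\qquad \alpha=\frac{\rho(1-T^2)}{1-\rho^2T^2},\quad \beta=\frac{T(1-\rho^2)}{1-\rho^2T^2}.
$$

The Marcum function has the same form: $Q_1(a,b)=\Pr(|X+a|>b)$, where $X$ has independent standard normal real and imaginary parts. We choose the scale so that the radial tails of $W$ and $X$ decay at the same rate at the boundary point nearest the origin. This means taking $(a,b)=\sqrt{2n/(1-\delta^2)}\,(\alpha,\beta)$, or

$$
a=\frac{\rho\sqrt{2n}}{1+\rho T}\sqrt{\frac{1-T^2}{1-\rho^2}},\qquad
b=\frac{T\sqrt{2n}}{1+\rho T}\sqrt{\frac{1-\rho^2}{1-T^2}}.\tag{5}
$$

We also define

$$
h=\frac{(b-a)^2}{2}=\frac{n(T-\rho)^2}{(1-\rho^2)(1-T^2)},\qquad \kappa=ab,\qquad \ell=b(b-a).\tag{6}
$$

Then $1-\delta^2=(1+h/n)^{-1}$ and $2\kappa=4n\rho T/(1+\rho T)^2<n$, and $b-a$ has the sign of $T-\rho$.

We will work with the tail of $\hat\rho$ that lies on the far side of the threshold from $\rho$. Accordingly, let

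$$
(s,P,G)=\begin{cases}\big(+1,\ p_\text{D},\ Q_1(a,b)\big),&\rho\le T,\\ \big(-1,\ 1-p_\text{D},\ 1-Q_1(a,b)\big),&\rho>T.\end{cases}\tag{7}
$$

In derivations we take $\rho\notin\{0,T\}$. The results extend to these two values by continuity from $0<\rho<T$.

Parameterize the upper half of the disk's boundary by $w=\beta e^{j\theta}-\alpha$ with $0\le\theta\le\pi$, and put $y=\kappa(1-\cos\theta)$. Define $A(y)$ on $[0,2\kappa]$ by $A(0)=0$ and

$$
dA=\frac{s}{\pi}\,d\arg w=\frac{s}{2\pi}\,\frac{y+\ell}{y+h}\,d\theta.\tag{8}
$$

Now integrate along rays from the origin. If $s=+1$, every ray leaves the disk once, and $P$ is the angular average of the radial tail probability at the exit point. If $s=-1$, a ray that meets the disk contributes the radial tail at entry minus that at exit. In both cases, $P$ is the integral of the radial tail against $dA$. The same holds for $G$.

On the boundary, the radial tails of $W$ and $X$ are $(1-\delta^2)^n(1-y/n)^n$ and $e^{-h-y}$, respectively. We thus have the exact formulas

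$$
P=\left(1+\frac hn\right)^{-n}\int_0^{2\kappa}\left(1-\frac yn\right)^n dA,\qquad G=e^{-h}\int_0^{2\kappa}e^{-y}\,dA.\tag{9}
$$

## IV. Analytical Approximations; ROC Curves

### A. First Order: A Scaled Marcum Q-Function

Replacing $(1-y/n)^n$ by $e^{-y}$ in (9) gives the approximation

$$
P_1=CG,\qquad C=e^h\left(1+\frac hn\right)^{-n}.\tag{10}
$$

With $T$, $a$, $b$ and $h$ taken from (3), (5) and (6), the corresponding ROC curve is

$$
p_\text{D}\approx\begin{cases}C\,Q_1(a,b),&\rho\le T,\\ 1-C\,[1-Q_1(a,b)],&\rho>T.\end{cases}\tag{11}
$$

Our first main result, proved in Appendix B, is that for all $N\ge4$, $0\le\rho<1$ and $0<p_\text{FA}<1$,

$$
\boxed{\ \left(1-\frac1N\right)P_1\le P\le\left(1+\frac1N\right)P_1.\ }\tag{12}
$$

When $\rho\le T$, the upper bound improves to $P\le P_1$. When $\rho=0$, (11) is exact.

For example, at $N=100$ and $\rho>T$, the true miss probability is within 1% of the prediction, whether that prediction is $10^{-1}$ or $10^{-30}$.

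### B. Higher Orders: A Convergent Series

Define polynomials $q_i$ by

$$
\exp\!\left(-\sum_{i\ge1}\frac{\varepsilon^iy^{i+1}}{i+1}\right)=\sum_{i\ge0}q_i(y)\,\varepsilon^i,\qquad |\varepsilon|y<1.\tag{13}
$$

The first three are $q_0=1$, $q_1=-y^2/2$ and $q_2=y^4/8-y^3/3$. At $\varepsilon=1/n$, the left side equals $e^y(1-y/n)^n$. To insert (13) into (9), we need the moments

$$
M_m=\int_0^{2\kappa}y^me^{-y}\,dA,\qquad J_m=\frac1\pi\int_0^\pi y^me^{-y}\,d\theta.
$$

These have closed forms. With $I_0$ and $I_1$ denoting modified Bessel functions,

$$
\begin{gathered}
M_0=e^hG,\qquad J_0=e^{-\kappa}I_0(\kappa),\qquad J_1=\kappa e^{-\kappa}[I_0(\kappa)-I_1(\kappa)],\\
M_{m+1}=-hM_m+\frac s2\,(J_{m+1}+\ell J_m),\\
J_{m+2}=(2\kappa+m+1)J_{m+1}-(2m+1)\kappa J_m.
\end{gathered}\tag{14}
$$

The first recurrence follows on multiplying (8) by $(y+h)y^me^{-y}$ and integrating. The second follows on integrating the $\theta$-derivative of $\kappa y^me^{-y}\sin\theta$ over $[0,\pi]$, using $\kappa^2\sin^2\theta=y(2\kappa-y)$.

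Let $\langle q\rangle$ be the result of replacing each $y^m$ in a polynomial $q$ by $M_m$. The approximation of order $k$ is

$$
P_k=\left(1+\frac hn\right)^{-n}\sum_{i=0}^{k-1}\frac{\langle q_i\rangle}{n^i}.\tag{15}
$$

For any $k$ and $N$, it requires only one Marcum function and two Bessel functions. The case $k=1$ is (10). The case $k=2$ is

$$
\begin{gathered}
P_2=\left(1-\frac{h^2}{2n}\right)P_1-\frac{sB}{4n}\left(1+\frac hn\right)^{-n},\\
B=\left(2\kappa+1+\frac{b^2-a^2}{2}\right)J_1-(\kappa+h\ell)J_0.
\end{gathered}\tag{16}
$$

Our second main result is also proved in Appendix B. For all $N\ge4$, $0\le\rho<1$ and $0<p_\text{FA}<1$, we have $P_k\to P$ as $k\to\infty$, and

$$
\boxed{\ |P-P_2|\le\frac{3}{n^2}\,P_1,\ }\tag{17}
$$

$$
\boxed{\ |P-P_k|\le3(2k+1)\,k!\left(\frac{14}{n}\right)^kP_1\quad\text{for every }k\ge1.\ }\tag{18}
$$

Since $P_1\le NP/n$ by (12), these bounds control the relative error in $P$. They therefore also control the absolute error in $p_\text{D}$. The relative error of $P_2$ is below $3.1\times10^{-4}$ at $N=100$. At $N=50\,000$, the value used for the experimental data in [3], it is below $1.3\times10^{-9}$.

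These bounds concern exact arithmetic. When $h$ or $\kappa$ is large, (14) and (16) subtract nearly equal numbers, so an implementation may need extra precision.

## V. Comparison with the Rice Approximation

We first consider the regime most favorable to (1), in which $a_0=\rho\sqrt{2N}$ and $b_0=\sqrt{-2\ln p_\text{FA}}$ stay fixed as $N\to\infty$. Here $C=1+h^2/(2n)+O(N^{-2})$, so (16) and (17) give

$$
p_\text{D}=Q_1(a,b)-\frac{e^{-h}B}{4n}+O(N^{-2}).
$$

Up to terms of order $N^{-2}$, (3) and (5) give

$$
\frac a{a_0}=1+\frac{a_0^2-b_0^2-2a_0b_0-2}{4N},\qquad \frac b{b_0}=1+\frac{b_0^2-2a_0^2-4a_0b_0}{8N}.
$$

Write $E_\nu=e^{-(a_0^2+b_0^2)/2}I_\nu(a_0b_0)$. The partial derivatives of $Q_1$ at $(a_0,b_0)$ are $b_0E_1$ and $-b_0E_0$. Collecting terms, we obtain a local expansion of the classical type (cf. [11]):

$$
p_\text{D}=Q_1(a_0,b_0)+\frac{a_0b_0}{8N}\left[a_0b_0E_0+(a_0^2-b_0^2-2)E_1\right]+O(N^{-2}).
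$$

Expanding (1) in the same way shows that its signed error is

$$
\frac{a_0b_0}{8N}\left[(3a_0^2+b_0^2+2)E_1-5a_0b_0E_0\right]+O(N^{-2}).
$$

The error of (4) contains the additional term $b_0^2(b_0^2-4)E_0/(8N)$. Both formulas therefore have errors of order $1/N$ in this regime, except where these coefficients happen to vanish. Here (11) attains the same order and adds a guarantee, while (16) gains a full power of $N$.

The difference is larger in the worst case. Fix $T$ and $\rho<1$ with $T<\rho<\sqrt{-\ln(1-T^2)}$, and let $p_\text{FA}=(1-T^2)^n$. Since $\hat\rho\to\rho$ in probability, $p_\text{D}\to1$. But (1) is the probability that a Rice variable converging to $\rho$ exceeds a threshold converging to $\sqrt{-\ln(1-T^2)}$, so it tends to 0. The worst-case error of (1) thus tends to 1.

The exact threshold in (4) removes this failure. However, a Rice distribution cannot reproduce the skewness of $\hat\rho$. We show in Appendix C that, for each fixed $0<\rho<1$,

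$$
\liminf_{N\to\infty}\ \sqrt N\inf_{\mu\ge0,\ \sigma>0}\ \sup_{0<T<1}\left|\Pr(\hat\rho>T)-Q_1\!\left(\frac\mu\sigma,\frac T\sigma\right)\right|\ge\frac{\rho}{2\sqrt\pi\,(1+\sqrt e)}>\frac\rho{10}.\tag{19}
$$

This applies to (4) and to every other choice of Rice parameters. Table I summarizes the comparison.

**Table I. Absolute error in $p_\text{D}$ as $N\to\infty$**

| Formula | $N\rho^2$ and $p_\text{FA}$ fixed | Worst case over $\rho$ and $p_\text{FA}$ |
|---|---|---|
| (1), from [3] | order $N^{-1}$ | tends to 1 |
| (4), from [4] | order $N^{-1}$ | at least order $N^{-1/2}$ |
| $P_1$ | $O(N^{-1})$ | at most $1/n$ |
| $P_2$ | $O(N^{-2})$ | at most $3N/n^3$ |
| $P_k$ | $O(N^{-k})$ | $O(N^{-k})$ |

The bounds in the last three rows also hold for the relative error in $P$.

## VI. Conclusion

We have expressed the ROC curve of the correlation coefficient detector as a convergent series whose leading term is a scaled Marcum $Q$-function. Every truncation has an explicit relative error bound that does not depend on the correlation or the false alarm probability. A designer can therefore certify that a QTMS radar or noise radar meets a detection requirement, using a formula whose length does not grow with $N$. This includes short integration times and strong correlations, where the Rice approximation is least reliable.

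The formulas can be combined directly with the dependence of $\rho$ on range given in [5]. They rely on independent Gaussian samples, as in [3]. Temporally correlated samples and non-Gaussian clutter remain to be treated.

## Appendix A

In this appendix, we establish the properties of $A$ that make the error bounds uniform.

### 1) The case $0<\rho<T$

Here $\ell-h=(b^2-a^2)/2>0$, so $\omega(y)=(y+\ell)/(y+h)$ is positive and decreasing. By (8), $e^{-y}dA/M_0$ is the law of a random variable $Y$. We claim that

$$
\Pr(Y>t)\le e^{-t},\qquad t\ge0.\tag{20}
$$

Let $\Theta(y)=2\arcsin\sqrt{y/(2\kappa)}$ for $y\le2\kappa$, and $\Theta(y)=\pi$ for larger $y$. Then $dA=\omega\,d\Theta/(2\pi)$.

We first check that $\Theta(t+u)\le\Theta(t)+\Theta(u)$. This is trivial if the right side is at least $\pi$. Otherwise, put $\xi=\Theta(t)/2$ and $\zeta=\Theta(u)/2$, so that $\xi+\zeta<\pi/2$. The inequality then follows from

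$$
\sin^2(\xi+\zeta)=\sin^2\xi+\sin^2\zeta+2\sin\xi\sin\zeta\cos(\xi+\zeta)\ge\frac{t+u}{2\kappa}.
$$

The function $H(u)=e^{-u}\omega(u)$ decreases to zero. Using $\omega(t+u)\le\omega(u)$ and integrating by parts, we find

$$
\begin{aligned}
2\pi M_0\,e^t\Pr(Y>t)&\le\int_0^\infty[-H'(u)]\,[\Theta(t+u)-\Theta(t)]\,du\\
&\le\int_0^\infty[-H'(u)]\,\Theta(u)\,du=2\pi M_0.
\end{aligned}
$$

This proves (20). In particular, $\operatorname{E}[Y^m]\le m!$.

### 2) The case $\rho>T$

Now $a>b$ and $dA$ changes sign. The quantity $\psi=\pi A\in[0,\pi/2)$ is the angle at the origin between the center of the disk and the boundary point. It vanishes at $y=0$ and $y=2\kappa$. With $r^2=a^2+b^2-2ab\cos\theta$, the law of sines and (8) give

$$
\sin\psi=\frac{b\sin\theta}{r},\qquad \frac{d\psi}{d\theta}=\frac{b(a\cos\theta-b)}{r^2}.
$$

Since $a\cos\theta-b\le(a-b)\cos^2(\theta/2)\le r\cos^2(\theta/2)$, we have

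$$
2y\frac{d\psi}{dy}=2\tan\frac\theta2\,\frac{d\psi}{d\theta}\le\frac{b\sin\theta}{r}=\sin\psi\le\psi.
$$

Thus $A(y)/\sqrt y$ is nonincreasing. Hence $A(y)=\sqrt y\int_y^{2\kappa}d\nu(c)$ for some nonnegative measure $\nu$. For any continuously differentiable $F$, integration by parts and Fubini's theorem give $\int F\,dA=\int L_c[F]\,d\nu(c)$, where

$$
L_c[F]=-\int_0^cF'(y)\sqrt y\,dy=\int_0^c\frac{F(y)}{2\sqrt y}\,dy-\sqrt c\,F(c).\tag{21}
$$

In particular, $M_0=\int\gamma_c\,d\nu(c)$ with $\gamma_c=\int_0^c\sqrt y\,e^{-y}dy$. To bound $\int F\,dA/M_0$, it therefore suffices to bound $L_c[F]/\gamma_c$ for $0<c\le2\kappa$.

For $F=y^me^{-y}$ with $m\ge1$, the two terms on the right of (21) are

$$
U_m=\frac12\int_0^cy^{m-1/2}e^{-y}dy,\qquad V_m=c^{m+1/2}e^{-c}.
$$

Let $g_m=\Gamma(m+\frac32)/\Gamma(\frac32)$. Conditioning a gamma variable to be at most $c$ cannot increase its moments, so

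$$
U_m\le\tfrac12g_{m-1}\gamma_c.\tag{22}
$$

The power series of the incomplete gamma function gives $\gamma_c/V_m=\sum_{i\ge1}c^{i-m}/g_i$. Keeping only the term $i=m$ shows that $V_m\le g_m\gamma_c$. Therefore

$$
U_m+V_m\le(m+1)g_{m-1}\gamma_c\le(m+1)!\,\gamma_c.\tag{23}
$$

Keeping neighboring terms as well, and pairing them by the arithmetic–geometric mean inequality, we obtain

$$
\frac{\gamma_c}{V_3}\ge\frac1{g_3}+\frac2{\sqrt{g_2g_4}}>\frac15,\qquad
\frac{\gamma_c}{V_4}\ge\frac1{g_4}+\frac2{\sqrt{g_3g_5}}+\frac2{\sqrt{g_2g_6}}>\frac1{15}.\tag{24}
$$

Here $g_2,\dots,g_6$ are $15/4$, $105/8$, $945/16$, $10395/32$ and $135135/64$.

## Appendix B

In this appendix, we prove the bounds of Sec. IV. Let $\chi(y)=e^y(1-y/n)^n$ for $0\le y\le n$, and $\chi(y)=0$ for $y>n$. Put $R_k=\chi-\sum_{i<k}q_i/n^i$. By (9) and (15),

$$
\frac{P-P_k}{P_1}=\frac1{M_0}\int_0^{2\kappa}R_k(y)\,e^{-y}\,dA.\tag{25}
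$$

### 1) Proof of (12)

Suppose $\rho<T$. Then $P/P_1=\operatorname{E}[\chi(Y)]$. The function $\chi$ is nonincreasing with $\chi(0)=1$, so (20) gives

$$
1\ge\frac P{P_1}\ge\int_0^n\left(1-\frac yn\right)^ndy=1-\frac1N.
$$

Suppose $\rho>T$. By (21), we must bound

$$
\frac{L_c[(1-y/n)^n]}{\gamma_c}=\frac1{\gamma_c}\int_0^cv(y)\sqrt y\,e^{-y}dy,\qquad v(y)=e^y\left(1-\frac yn\right)^{n-1},
$$

where we set $v=0$ for $y>n$. The function $v$ rises from $v(0)=1$ to its maximum at $y=1$ and then falls to zero. Using $\ln(1+1/x)\ge2/(2x+1)$ twice, together with $N\ge4$, we find

$$
\ln v(1)\le\frac1{2N-3}\le\frac2{2N+1}\le\ln\left(1+\frac1N\right).
$$

This gives the upper bound.

For the lower bound, note that $v-n/N$ changes sign once, from positive to negative. Consequently, $\int_0^c(v-n/N)\sqrt y\,e^{-y}dy$ is nonnegative for all $c$ if it is nonnegative at $c=\infty$. That case follows from the beta integral and the log-convexity of $\Gamma$:

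$$
\frac1{\Gamma(3/2)}\int_0^n\left(1-\frac yn\right)^{n-1}\sqrt y\,dy=\frac{\sqrt n\,\Gamma(n+1)}{\Gamma(n+3/2)}\ge\sqrt{\frac nN}\ge\frac nN.
$$

### 2) Proof of (17)

We first show that, for $0\le y<n$,

$$
-\frac{y^3}{3}\le n^2R_2(y)\le\frac{y^4}{8}.\tag{26}
$$

The upper bound follows from $\chi\le e^{-y^2/(2n)}$ and $e^{-x}\le1-x+x^2/2$ for $x\ge0$. For the lower bound, put $x=y/n$. Then

$$
\ln v(y)\le x-\frac{(n-1)x^2}{2}\le\ln(1+x),
$$

so $-\chi'(y)=xv(y)\le x+x^2$. Integrating from 0 to $y$ completes the proof of (26).

If $\rho<T$, then $\operatorname{E}[Y^m]\le m!$ gives $-2\le n^2\operatorname{E}[R_2(Y)]\le3$. If $\rho>T$, then (21), (22), (24) and (26) give

$$
-\frac52\gamma_c\le-\frac{U_3}3-\frac{V_4}8\le n^2L_c[R_2e^{-y}]\le\frac{U_4}8+\frac{V_3}3\le\frac52\gamma_c.
$$

In both cases, (17) follows from (25).

### 3) Proof of (18) and of convergence

Fix $0<y<n$ and let $\tau=k/[y(y+2k)]$, so that $\tau y<1/2$. On the circle $|\varepsilon|=\tau$, the exponent in (13) has modulus at most

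$$
\frac{\tau y^2}{2(1-\tau y)}=\frac{ky}{2(y+k)}\le\frac k2.
$$

Cauchy's estimate then gives $|q_i(y)|/n^i\le e^{k/2}\lambda^i$, where $\lambda=1/(n\tau)$.

If $\lambda\le1/2$, summing over $i\ge k$ gives $|R_k|\le2e^{k/2}\lambda^k$. If $\lambda>1/2$, we use $0\le\chi\le1$ to obtain

$$
|R_k|\le1+e^{k/2}\sum_{i<k}\lambda^i\le3e^{k/2}(2\lambda)^k.
$$

In either case,

$$
|R_k(y)|\le3\left(\frac{2\sqrt e}{nk}\right)^ky^k(y+2k)^k.
$$

Expand the right side in powers of $y$. By (20) when $\rho<T$, or by (21) and (23) when $\rho>T$, each power $y^m$ contributes at most $(m+1)!$ times its coefficient to the modulus of (25). Moreover,

$$
\sum_{i=0}^k\binom ki(2k)^{k-i}(k+i+1)!\le(2k+1)\,k!\,(4k)^k,
$$

because $(k+i+1)!\le(2k+1)\,k!\,(2k)^i$ for $i\le k$. Since $8\sqrt e<14$, this proves (18).

Finally, since $2\kappa<n$, we may choose $\tau_0>1/n$ with $2\kappa\tau_0<1$. The left side of (13) is bounded for $|\varepsilon|=\tau_0$ and $0\le y\le2\kappa$. Cauchy's estimate therefore shows that $R_k\to0$ uniformly on $[0,2\kappa]$. As $A$ has finite variation, (25) gives $P_k\to P$. The variation equals 1 throughout $0<\rho<T$, so this estimate also passes to the limits $\rho=0$ and $\rho=T$.

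## Appendix C

In this appendix, we prove (19). Let $\Phi$ be the standard normal distribution function, and write $X=X_1+jX_2$. Let $a\to\infty$ with $t$ bounded. Outside an event of exponentially small probability, the condition $|X+a|\le a+t$ is equivalent to

$$
X_1\le t-\frac{X_2^2}{2a}+O\!\left(\frac{X_2^2+X_2^4}{a^2}\right).
$$

Conditioning on $X_2$ and averaging, we obtain

$$
\Phi^{-1}\big(1-Q_1(a,a+t)\big)=t-\frac1{2a}+O(a^{-2}).\tag{27}
$$

Fix $0<\rho<1$, and consider the thresholds $T_x=\rho+x(1-\rho^2)/\sqrt{2n}$ for fixed $x$. From (5), (6) and (10),

$$
a=\frac{\rho\sqrt{2n}}{1+\rho^2}+O(1),\qquad b-a=x+\frac{\rho x^2}{\sqrt{2n}}+O(n^{-1}),\qquad C=1+O(n^{-1}).
$$

Combining (12) and (27) gives

$$
\Phi^{-1}\big(\Pr(\hat\rho\le T_x)\big)=x+\frac1{\sqrt{2n}}\left(\rho x^2-\frac{1+\rho^2}{2\rho}\right)+O(n^{-1}).\tag{28}
$$

The second difference of (28) over $x=-1,0,1$ is $2\rho/\sqrt{2n}+O(n^{-1})$.

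Now take any sequence of Rice variables $S_N=|\mu_N+\sigma_NX|$, and let $\eta_N$ be the corresponding supremum in (19). We need only consider subsequences on which $\eta_N\to0$. On such a subsequence, (28) shows that $\sqrt{2n}\,(S_N-\rho)/(1-\rho^2)$ is asymptotically standard normal.

This forces $\mu_N/\sigma_N\to\infty$. Otherwise, $S_N/\sigma_N$ would have a nondegenerate Rice limit along a further subsequence, which is impossible when $S_N\to\rho>0$ in probability. It follows that $(S_N-\mu_N)/\sigma_N$ is also asymptotically standard normal. The convergence of types theorem then gives

$$
\sigma_N\sim\frac{1-\rho^2}{\sqrt{2n}},\qquad \mu_N=\rho+o(n^{-1/2}).
$$

By (27), $\Phi^{-1}(\Pr(S_N\le T_x))$ is therefore affine in $x$ up to $O(n^{-1})$, so its second difference is $O(n^{-1})$. By the mean value theorem, it differs from the left side of (28) by at most $[\sqrt{2\pi}\,e^{x^2/2}+o(1)]\,\eta_N$. Comparing the two second differences yields

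$$
\frac{2\rho}{\sqrt{2n}}\le\left[2\sqrt{2\pi}\,(1+\sqrt e)+o(1)\right]\eta_N+O(n^{-1}),
$$

which proves (19).
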